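# A Short Proof of Optimal Function Computation in Tree Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a tree network in which every node must learn, with zero error and for a block of $N$ instances, whether the sum of the measurements reaches a threshold. Kowshik and Kumar showed that the optimal worst-case cost on an edge $e$ is $\lceil N\log_2 K_e\rceil$ bits, for an explicit integer $K_e$, and that one strategy attains this on all edges. We give a short, self-contained proof. The number $K_e$ is the size of the intersection of two integer intervals, and the words over this intersection label both the conversations of the optimal strategy and the inputs that force distinct conversations. The tree is handled by merging a leaf into its neighbor. The proof needs no separate two node theorem, no division into ranges of the threshold, and no generating function. Leaf merging also gives the optimal encoders for directed trees.

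## I. INTRODUCTION

A sensor network often needs much less than its raw data. An alarm system, for example, may only need to know whether at least $\theta$ of its detectors have fired. Nodes can then save communication by combining data in transit, by coding over blocks of measurements, and by letting a reply depend on what has already been heard.

Kowshik and Kumar [1] determined these savings exactly for trees. Their main result [1, Theorem 8] concerns an undirected tree on $n$ nodes, each holding one bit per instance, where all nodes must learn whether the bits sum to at least $\theta$. If the smaller side of an edge $e$ is $A_e$, then the optimal number of bits per instance on $e$ is
$$\log_2\min\{2\theta+1,\ 2|A_e|+2,\ 2(n-\theta+1)+1\}.$$
Our aim is a simpler proof of this theorem, including its bounds for every finite block length.

In Section III, we illustrate leaf merging on the easier problem of directed trees with one collector. In Section IV, which can be read on its own, we prove the main theorem. Two observations do the work. First, a partial sum $a$ and a function value $z$ can be packed into the single integer $2a+1-z$, and the integers that are needed form an interval. Both bounds are read off this interval, so they agree without two separate counts. Second, if integer measurements are allowed, then absorbing a leaf into its neighbor leaves a smaller problem of the same kind.

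## II. RELATED WORK

Worst-case block computation in sensor networks was formulated by Giridhar and Kumar [3]. For a single collector, cut-set bounds are tight on trees; see Appuswamy et al. [4] and [1, Section III]. The use of representatives in our Section III is the "nominal value" device of [1].

For interactive computation, Ahlswede and Cai [5] showed that $N$ copies of the two party AND function cost $\lceil N\log_2 3\rceil$ bits. The idea of giving a short first message to inputs that need a long reply goes back to their work. Tamm [6] surveys related results. The cut-and-paste property of protocols, fooling sets, and the diagonal argument for comparing two numbers are standard [7].

The closest work is [1] and its conference version [2]. They contain the same proof, which is the simplest one we know of. It begins with a two node theorem, whose strategies are derived for three ranges of $\theta$ and two choices of first speaker. A fooling set is verified in two cases, and its size is extracted from a generating function, again in three ranges. The two node strategies are then scheduled on the tree.

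We retain the reduced alphabet, the message lengths and the hard inputs of [1], and our labeling is the usual construction of a prefix code from Kraft's inequality [8]. What we add is the interval that indexes both the code and the hard inputs, and the induction on leaves. These replace the range-by-range derivations, the two-case verification, the coefficient extraction and the scheduling argument.

## III. FUNCTION COMPUTATION IN DIRECTED TREES

Consider a tree whose edges point toward a collector $r$. In each of $N$ instances, node $v$ holds a measurement $x_v$ from a finite set $\mathcal X_v$. Every node other than $r$ hears from its children and then sends its parent a word from a prefix-free codebook. The collector must compute an arbitrary given function $f$ of the measurements in every instance.

For an edge $e$, call two assignments to the nodes upstream of $e$ *equivalent* if they give the same value of $f$ for every assignment to the other nodes. Let $\mathcal A_e$ be the set of equivalence classes. A block of measurements determines a *class word* in $\mathcal A_e^N$.

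**Theorem 1 ([1, Section III-B]).** *In any zero-error scheme, the codeword on $e$ determines the class word. Further, given a prefix-free code for $\mathcal A_e^N$ for each $e$, there is a zero-error scheme in which every edge carries the codeword of its class word.*

**Proof:** If two upstream blocks have different classes in some instance, then some assignment to the other nodes gives them different function values in that instance. The collector sees these blocks only through the codeword on $e$, so their codewords must differ.

For the second claim we induct on the number of nodes, one node being trivial. A leaf $v\ne r$ sends its class word to its parent $u$, which picks a representative $x_v'$ of the class in each instance. Replacing $x_v$ by $x_v'$ preserves $f$ whatever the other measurements are, so it also preserves the class on every edge. Delete $v$, regard $(x_u,x_v')\in\mathcal X_u\times\mathcal X_v$ as the measurement of $u$, and apply the induction hypothesis. $\Box$

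Thus the optimal worst-case length on $e$ is $\lceil N\log_2|\mathcal A_e|\rceil$. For i.i.d. instances from a distribution of full support, the optimal expected length is that of a Huffman code for the class word. Each optimum is attained on all edges at once.

## IV. COMPUTING SUM-THRESHOLD FUNCTIONS IN UNDIRECTED TREES

### A. The problem

We write $[s,t]$ for the set of integers from $s$ to $t$. Boldface letters denote blocks of length $N$, and operations on blocks act coordinatewise.

Each node $v$ of an undirected tree has a measurement $X_v\in[0,m_v]$ in each of $N$ instances. Put $n=\sum_v m_v$ and fix $\theta\in[0,n+1]$. (Thresholds outside this range only repeat the two constant functions.)

**Definition 1 (Sum-threshold function).** The function $\Pi_\theta$ equals $1$ if $\sum_v X_v\ge\theta$, and $0$ otherwise.

We allow all deterministic interactive strategies, with any number of rounds. A node acts on its own measurements and the bits it has heard. The bits exchanged on an edge form its *transcript*. As usual, silence and timing carry no information: the transcript so far determines which endpoint speaks next on that edge, or that the exchange is over. In particular, the complete transcripts on an edge form a prefix-free set. A strategy is *correct* if, on every input, every node outputs the $N$ values of $\Pi_\theta$.

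For an edge $e$, let $p$ and $q$ be the totals of the $m_v$ on its two sides, so that $p+q=n$. Define
$$K_e=\min\{2\theta+1,\ 2p+2,\ 2q+2,\ 2(n-\theta+1)+1\}.$$

### B. Complexity of sum-threshold functions

**Theorem 2.** *For every correct strategy and every edge $e$, the worst-case number of bits exchanged on $e$ is at least $\lceil N\log_2K_e\rceil$. Further, for any choice of root, there is a correct strategy in which every edge $e$ carries one message toward the root and one reply, of total length $\lceil N\log_2K_e\rceil$. Thus the complexity per instance on $e$ is $\log_2K_e$.*

Taking all $m_v=1$ gives [1, Theorem 8]. Taking two nodes gives [1, Theorems 5 and 6], with either node speaking first.

Both halves of the proof use the interval
$$I=[0,\ 2p+1]\ \cap\ [2\theta-2q-1,\ 2\theta].$$
Its size is
$$|I|=\min(2p+1,\,2\theta)-\max(0,\,2\theta-2q-1)+1=K_e,$$
since the four ways to pair a right endpoint with a left endpoint give the four terms of $K_e$.

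**Proof of achievability:** We induct on the number of nodes, one node being trivial. Let $v$ be a leaf other than the root, joined to $u$ by the edge $e$. Take $p=m_v$ and $L=\lceil N\log_2K_e\rceil$.

*The word to be conveyed.* In each instance, let $z$ be the function value, and let $a$ be the point of $[\theta-q-1,\theta]$ nearest to $X_v$. Then $a\in[0,p]$, because $\theta\ge0$ and $\theta-q-1\le p$. The other measurements sum to a number in $[0,q]$, so replacing $X_v$ by $a$ does not change $z$. Hence $z=1$ implies $\theta-q\le a\le\theta$, and $z=0$ implies $\theta-q-1\le a\le\theta-1$. It follows that
$$\mathbf i:=2\mathbf a+1-\mathbf z\ \in\ I^N,\qquad \lfloor\mathbf i/2\rfloor=\mathbf a .$$

*The labels.* Group the words $\mathbf j\in I^N$ by the value of $\lfloor\mathbf j/2\rfloor$. Each group is a product of sets of size $1$ or $2$, so its size is a power of two. List the words group by group, larger groups first, and label them $0,1,\dots,K_e^N-1$ with $L$ binary digits. Every group starts at a multiple of its own size, so its labels are exactly the $L$-bit extensions of one prefix. Since the groups are disjoint, none of these prefixes extends another.

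*The strategy.* Node $v$ knows $\mathbf a$, and hence the group of $\mathbf i$. It sends the prefix of that group. Node $u$ recovers $\mathbf a$ and adds it to its own block. Now delete $v$ and replace $m_u$ by $m_u+m_v$. This changes neither $\mathbf z$ nor the totals on the two sides of any remaining edge. By induction, all remaining nodes learn $\mathbf z$ at the stated cost on their edges. Node $u$ then knows $\mathbf i$ and sends the rest of its label, and $v$ reads $\mathbf z$ from the parities of $\mathbf i$. Edge $e$ has carried exactly $L$ bits.

**Proof of lower bound:** Fix any edge $e$. For $i\in I$ we have $\lfloor i/2\rfloor\in[0,p]$ and $\theta-\lceil i/2\rceil\in[0,q]$. So for each $\mathbf i\in I^N$ we can fix measurements $\alpha_{\mathbf i}$ on the first side of $e$ with sums $\lfloor\mathbf i/2\rfloor$, and measurements $\beta_{\mathbf i}$ on the second side with sums $\theta-\lceil\mathbf i/2\rceil$.

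Let $F(\mathbf i,\mathbf j)$ be the block of function values on the input $(\alpha_{\mathbf i},\beta_{\mathbf j})$. The total in instance $t$ is
$$\theta+\lfloor i_t/2\rfloor-\lceil j_t/2\rceil,$$
which is at least $\theta$ if $i_t>j_t$, and less than $\theta$ if $i_t<j_t$. Therefore
$$F(\mathbf i,\mathbf j)\ne F(\mathbf j,\mathbf i)\quad\text{whenever }\mathbf i\ne\mathbf j. \tag{1}$$

Suppose that $(\alpha_{\mathbf i},\beta_{\mathbf i})$ and $(\alpha_{\mathbf j},\beta_{\mathbf j})$ have the same transcript on $e$. What a side sends or outputs depends only on its own measurements and the transcript so far. By induction on the bits sent, the crossed inputs $(\alpha_{\mathbf i},\beta_{\mathbf j})$ and $(\alpha_{\mathbf j},\beta_{\mathbf i})$ have that transcript too. The output of the first side now gives $F(\mathbf i,\mathbf j)=F(\mathbf i,\mathbf i)$, and the output of the second side gives $F(\mathbf j,\mathbf i)=F(\mathbf i,\mathbf i)$. By (1), $\mathbf i=\mathbf j$.

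So $e$ has at least $K_e^N$ distinct transcripts. They form a prefix-free set, so one of them has at least $\lceil N\log_2K_e\rceil$ bits. $\Box$

**Example 1 (AND).** For $p=q=1$ and $\theta=2$ we get $I=\{1,2,3\}$, which gives the rate $\log_23$ of [5]. For $N=2$, the nine words receive four-bit labels. When the leaf holds $(1,1)$, $(1,0)$, $(0,1)$ or $(0,0)$, it sends $00$, $010$, $011$ or $1000$ respectively. Its neighbor supplies the remaining $2$, $1$, $1$ or $0$ bits.

### C. Non-binary alphabets

Theorem 2 already covers the alphabets $\{0,\dots,l_v-1\}$ of [1, Theorem 10], with $m_v=l_v-1$. The sums of the $l_v$ printed in that statement should be read as sums of the $l_v-1$. Otherwise the formula would give $\log_25$ in Example 1.

## V. CONCLUDING REMARKS

We have obtained the optimal strategies of [1] for both directed and undirected trees by merging one leaf at a time. For sum-threshold functions, the proof also explains why the bounds meet. The optimal strategy has one transcript for each word of $I^N$, and every correct strategy needs one for each such word. The argument depends on each edge being a cut and on the threshold being one-sided, so it does not close the gaps left in [1] for general graphs or for sum-interval functions.
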